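\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dpt}{dp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Up}{Up}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rootthm}{Theorem~\ref{RootFormula}}
\newtheorem*{invthm}{Theorem~\ref{InvolutionFormula}}
\newtheorem*{growththm}{Theorem~\ref{Growth}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\title{Counting Roots by Depth in Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the generating function of the positive roots of a Coxeter group by depth, or equivalently of its reflections by length.
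It holds for every Coxeter system of finite rank, and solves a problem of Biagioli, Hohlweg and Sasso.
Like Steinberg's formula for the growth series, it is an alternating sum over the finite standard parabolic subgroups.
Both formulas are cases of one identity, which computes the length generating function of any conjugacy class of involutions or twisted involutions.
We deduce a reciprocity law for cocompact reflection groups, and we use shards to show that the roots always grow at the same exponential rate as the group.
We end with explicit families and with some examples marking the limits of these results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper computes the rank generating function of the root poset of an arbitrary Coxeter group.
We first recall the classical formula which serves as our model. We then describe what is known for roots, explain the obstacle in indefinite type, and state our results.

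\subsection{Growth series, roots, depth}
Let $(W,S)$ be a Coxeter system of finite rank $n$, with length function $\ell$.
For $A \subseteq W$ and $J \subseteq S$, put
\[ A(q) = \sum_{w \in A} q^{\ell(w)} \qquad \text{and} \qquad A_J = A \cap W_J , \]
where $W_J$ is the subgroup generated by $J$.
The set $J$ is \newword{spherical} if $W_J$ is finite. We write $\cS$ for the collection of spherical sets, including $\emptyset$.
For $J \in \cS$, let $w_J$ be the longest element of $W_J$ and let $\ell_J = \ell(w_J)$.
Writing $[k] = 1+q+\cdots+q^{k-1}$, we have
\[ W_J(q) = q^{\ell_J} W_J(q^{-1}) = \prod_i [d_i(J)], \]
where the $d_i(J)$ are the degrees of $W_J$.
Steinberg~\cite{Steinberg} showed that these polynomials determine the growth series of $W$:
\begin{equation} \label{SteinbergFormula}
\frac{1}{W(q)} = \sum_{J \in \cS} \frac{(-1)^{|J|}}{W_J(q^{-1})} .
\end{equation}

Let $\Phi^+$ be the set of positive roots, with simple roots $\alpha_s$, and let $T$ be the set of reflections.
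The \newword{depth} $\dpt(\beta)$ of $\beta \in \Phi^+$ is the least length of an element carrying some simple root to $\beta$. In particular, simple roots have depth $0$.
Depth is the rank function of the root poset, and the reflection $t_\beta$ has length $2 \dpt(\beta)+1$; see~\cite[Proposition 2.1]{Stembridge}.
Thus the series
\[ \Phi^+(q) = \sum_{\beta \in \Phi^+} q^{\dpt(\beta)} \qquad \text{and} \qquad T(q) = q\, \Phi^+(q^2) \]
carry the same information. We write $\Phi_J^+(q)$ for the corresponding series of $W_J$.

\subsection{Finite and affine types}
For finite groups, the answer fits in a table. The simply laced entries are Kostant's duality between heights and exponents~\cite{Kostant}; we check the others in Appendix~\ref{FiniteAppendix}.

\begin{prop} \label{FiniteTable}
For $J \in \cS$ we have $\Phi_J^+(q) = \sum_i [b_i(J)]$, where each irreducible component of $J$ contributes the following numbers $b_i$:
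\[ \begin{array}{|c|c|c|}
\hline
\text{type} & \text{degrees } d_i & b_i \\
\hline
A_r,\ D_r,\ E_r & d_1, \ldots, d_r & d_1-1, \ldots, d_r-1 \\
B_r & 2, 4, \ldots, 2r & 2, 4, \ldots, 2r-2 \text{ and } r \\
F_4 & 2,6,8,12 & 4,4,8,8 \\
H_3 & 2,6,10 & 3,5,7 \\
H_4 & 2,12,20,30 & 7,13,17,23 \\
I_2(m) & 2,m & \lfloor m/2 \rfloor,\ \lceil m/2 \rceil \\
\hline
\end{array} \]
\end{prop}

For infinite groups, de Man~\cite{deMan} proved that $\Phi^+(q)$ is rational.
His method uses finite automata and the elementary roots of Brink and Howlett~\cite{BH}, and gives an algorithm to be run for each group.
Biagioli, Hohlweg and Sasso~\cite{BHS} treated the affine types and posed the remaining case as a problem.

\begin{problem}[{\cite[Problem 3]{BHS}}]
Find closed formulas for $\Phi^+(q)$ and $T(q)$ when $(W,S)$ is indefinite, that is, neither finite nor affine.
\end{problem}

\subsection{Difficulties of the indefinite case}
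An affine root system is periodic, and an indefinite one has no such structure.
One might try instead to imitate the proof of~\eqref{SteinbergFormula}, which rests on the fact that a coset of $W_J$ has a unique shortest element.
The roots in one orbit do correspond to the cosets of a subgroup, but these cosets can have several shortest elements~\cite{Stembridge}.
Geometrically, a wall need not have a unique panel nearest to the fundamental chamber.

We therefore do not select a nearest panel. We count all the faces of the wall which have finite stabilizer, with signs.
For a suitable weight on faces, everything cancels except one monomial, which records the depth.

\subsection{Results}
Our first theorem solves the problem above.

\begin{rootthm}
For every Coxeter system of finite rank,
\[ \Phi^+(q) = W(q) \sum_{J \in \cS} (-1)^{|J|-1}\, \frac{q^{\ell_J-1}\, \Phi_J^+(q^{-1})}{W_J(q)} . \]
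\end{rootthm}

By~\eqref{SteinbergFormula} and Proposition~\ref{FiniteTable}, this can be read directly off the Coxeter diagram:
\begin{equation} \label{Explicit}
\Phi^+(q) = \frac{\displaystyle \sum_{J \in \cS} (-1)^{|J|-1}\, \frac{\sum_i q^{\ell_J - b_i(J)}\, [b_i(J)]}{\prod_i [d_i(J)]}}{\displaystyle \sum_{J \in \cS} (-1)^{|J|}\, \frac{q^{\ell_J}}{\prod_i [d_i(J)]}} .
\end{equation}

The proof only uses that reflections square to the identity, so we work in that generality.
Let $\theta$ be an automorphism of $(W,S)$ with $\theta^2=1$.
An element $w$ is a \newword{twisted involution} if $\theta(w) = w^{-1}$.
A set $C$ of twisted involutions is \newword{invariant} if $x C \theta(x)^{-1} = C$ for all $x \in W$.
When $\theta(J)=J$, we write $J/\theta$ for the set of orbits of $\theta$ on $J$.

\begin{invthm}
For every invariant set $C$ of twisted involutions,
\[ \frac{C(q)}{W(q^2)} = \sum_{J \in \cS,\ \theta(J)=J} (-1)^{|J/\theta|}\, \frac{C_J(-q^{-1})}{W_J(q^{-2})} . \]
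\end{invthm}

For $\theta=1$, the choice $C=\{1\}$ gives Steinberg's formula and the choice $C=T$ gives Theorem~\ref{RootFormula}.
Taking $C$ to be a single class of reflections counts each orbit of roots separately.

\begin{remark}
The closest earlier identity for involutions that we know is Lusztig's; see~\cite{Lusztig} and~\cite{MW}.
For $\theta=1$ it reads
\[ \sum_{w^2=1} q^{\ell(w)} \left( \frac{q-1}{q+1} \right)^{\phi(w)} = \frac{W(q^2)}{W(q)}, \]
where $\phi(w)$ is the dimension of the $(-1)$-eigenspace of $w$.
This evaluates one linear combination of the series of the conjugacy classes. Theorem~\ref{InvolutionFormula} evaluates each of them.
\end{remark}

As a consequence, the reciprocity of Serre~\cite{Serre} and Charney and Davis~\cite{CD} for growth series extends to roots.
For a cocompact Euclidean or hyperbolic reflection group, we have $\Phi^+(q^{-1}) = -q\, \Phi^+(q)$; see Corollary~\ref{Reciprocity}.

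Theorem~\ref{RootFormula} also shows that every pole of $\Phi^+(q)$ is a root of unity or a pole of $W(q)$.
It leaves open whether the smallest positive pole of $W(q)$ can cancel. Our last theorem says that it cannot.

\begin{growththm}
If $W$ is infinite, then $\Phi^+(q)$ and $W(q)$ have the same radius of convergence.
\end{growththm}

The cancellation argument is in Section~\ref{FixedSection}, and the count of shards needed for Theorem~\ref{Growth} is in Section~\ref{ShardSection}.
Both use a pairing on the inversions of an involution. For reflections, this pairing appears in the work of Dana, Speyer and Thomas~\cite[Section 2.2]{DST}.

\section{Background on Coxeter groups and the Tits cone}

The facts recalled here can be found in~\cite[Chapter 5]{Humphreys}, \cite[Chapters 2--4]{BB} and~\cite[Section 2.6]{AB}.

\subsection{Inversions and cosets}
Let $V$ be the standard geometric representation of $W$, with basis $\{\alpha_s\}_{s \in S}$ and root system $\Phi$.
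Let $V_J$ be the span of $\{\alpha_s\}_{s \in J}$, and let $\Phi_J = \Phi \cap V_J$ be the root system of $W_J$.
The \newword{inversion set} of $w$ is
\[ N(w) = \{ \beta \in \Phi^+ : w^{-1} \beta < 0 \}, \]
and it has $\ell(w)$ elements.

A generator $s$ is a \newword{descent} of $w$ if $w \alpha_s<0$. In that case $N(w) = N(ws) \sqcup \{-w\alpha_s\}$.
We write $x \leq w$ for the weak order, meaning that $\ell(w) = \ell(x) + \ell(x^{-1}w)$.

Let $W^J$ be the set of shortest representatives of the cosets $xW_J$.
An element of $W^J$ preserves the sign of every root in $\Phi_J$, and $W^J(q) = W(q)/W_J(q)$.
If $K$ is a set of descents of $w$, then $K$ is spherical and $w = p\,w_K$ with $p \in W^K$.
The map $-w_K$ permutes $\{\alpha_s\}_{s \in K}$.

\subsection{Spherical facets}
We regard roots as linear functions on $V^{\ast}$. For $J \subseteq S$, let
\[ D_J = \{ y \in V^{\ast} : \alpha_s(y) = 0 \text{ for } s \in J,\ \ \alpha_s(y)>0 \text{ for } s \notin J \} . \]
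The \newword{facets} $xD_J$, for $J \subseteq S$ and $x \in W^J$, are pairwise disjoint.
Their union is the Tits cone, which consists of the points where only finitely many positive roots are negative.
For $x \in W^J$ and $y \in xD_J$, we have
\begin{equation} \label{Signs}
\{ \beta \in \Phi^+ : \beta(y)<0 \} = N(x), \qquad \{ \beta \in \Phi^+ : \beta(y)=0 \} = x \Phi_J^+ .
\end{equation}
In particular, a facet is determined by the signs of the roots on it.

The facet $xD_J$ is \newword{spherical} if $J$ is. By~\eqref{Signs}, the union of the spherical facets is the convex set
\[ U = \{ y \in V^{\ast} : \beta(y) \leq 0 \text{ for only finitely many } \beta \in \Phi^+ \} . \]

\begin{lemma} \label{Star}
Let $J \in \cS$, $p \in W^J$ and $z \in pD_J$.
Then $z$ has an open neighborhood on which every root not vanishing at $z$ has constant sign, and which is covered by the facets $puD_K$ with $u \in W_J$ and $K \subseteq J$.
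\end{lemma}

\begin{proof}
We may assume that $p=1$. The finitely many inequalities $(u\alpha_s)(y)>0$, for $u \in W_J$ and $s \notin J$, define an open set containing $D_J$.
Let $y$ belong to it. As $W_J$ is finite, there is $u \in W_J$ with $\alpha_s(u^{-1}y) \geq 0$ for all $s \in J$.
Then $u^{-1}y \in D_K$ for some $K \subseteq J$.
So every root of $\Phi^+ \setminus \Phi_J$ is positive at $u^{-1}y$. Since $u$ permutes these roots, they are also positive at $y$.
\end{proof}

\subsection{Euler characteristic} \label{EulerSection}
We use the Euler characteristic $\chi$ of semialgebraic sets~\cite[Chapter 4, \S 2]{vdD}.
It is additive on finite disjoint unions, and it takes the value $1$ on a point and $-1$ on an open interval.
If $\pi$ is a linear map and all nonempty fibers of $\pi|_P$ have Euler characteristic $c$, then $\chi(P) = c\, \chi(\pi(P))$.

Thus an interval $(a,b]$ with $-\infty \leq a<b$ has $\chi=0$.
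By induction on $k$, a nonempty relatively open convex semialgebraic set of dimension $k$ has $\chi = (-1)^k$.

\section{The fixed space of an involution} \label{FixedSection}

Let $\theta$ act on $V$ by $\alpha_s \mapsto \alpha_{\theta(s)}$, and on $V^{\ast}$ by duality.
Throughout this section we fix a twisted involution $w$ and put $\sigma = w\theta$, so $\sigma^2=1$.
Let $X \subseteq V^{\ast}$ be the fixed space of $\sigma$.
A \newword{face of $X$} is a nonempty intersection of $X$ with a spherical facet.
The case to keep in mind is $\theta=1$ and $w = t_\beta$, where $X$ is the wall $\beta^{\perp}$.

\begin{lemma} \label{Faces}
Let $J \in \cS$ and $x \in W^J$, and put $u = x^{-1} w\, \theta(x)$.
The set $F = X \cap xD_J$ is nonempty if and only if $\theta(J)=J$ and $u \in W_J$.
In that case $F$ is a relatively open simplicial cone, and its codimension in $X$ satisfies
\[ (-1)^{\codim F} = (-1)^{\ell(u) + |J/\theta|} . \]
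\end{lemma}

\begin{proof}
We have $\sigma(xD_J) = w\theta(x) D_{\theta(J)}$. If $F$ is nonempty, this facet meets $xD_J$ and hence equals it. So $\theta(J)=J$ and $u \in W_J$.

Conversely, assume these two conditions. Let $L$ be the span of $D_J$, which $W_J$ fixes pointwise.
Then $x^{-1} \sigma x = u\theta$ acts on $L$ as $\theta$ does.
So $x^{-1}F$ is the set of $\theta$-fixed points of $D_J$, which is a nonempty open simplicial cone in $L^{\theta}$.

As $V^{\ast}/L \cong V_J^{\ast}$, the codimension of $F$ in $X$ is the dimension of the fixed space of the involution $u\theta$ on $V_J$. Therefore
\[ (-1)^{\codim F} = \det(-u\theta|_{V_J}) = (-1)^{|J|} \cdot (-1)^{\ell(u)} \cdot (-1)^{|J|-|J/\theta|} . \qedhere \]
\end{proof}

Since $\sigma = \sigma^{-1} = \theta w^{-1}$, we have $N(w) = \{ \beta \in \Phi^+ : \sigma\beta<0 \}$. We write
\[ \Psi = \Phi^+ \setminus N(w) = \{ \beta \in \Phi^+ : \sigma\beta>0 \} . \]
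The \newword{excess} $e(F)$ of a face $F$ is the number of roots in $\Psi$ which are $\leq 0$ on $F$. It is finite because $F \subseteq U$.

\begin{lemma} \label{Excess}
For a face $F = X \cap xD_J$, with $u$ as in Lemma~\ref{Faces}, we have
\[ \ell(w) + 2e(F) = 2\ell(x) + 2\ell_J - \ell(u) . \]
In particular, only finitely many faces have a given excess.
\end{lemma}

\begin{proof}
Choose $y \in F$. Let $\nu_-$, $\nu_0$ and $\nu_+$ be the numbers of roots in $N(w)$ which are negative, zero and positive at $y$.
The map $\beta \mapsto -\sigma\beta$ is an involution of $N(w)$, and $(-\sigma\beta)(y) = -\beta(y)$ because $\sigma y=y$.
Hence $\nu_- = \nu_+$, and
\[ \ell(w) = 2\nu_- + \nu_0 . \]

By~\eqref{Signs}, the positive roots vanishing at $y$ are the $x\gamma$ with $\gamma \in \Phi_J^+$.
The root $\sigma x\gamma = x(u\theta\gamma)$ has the same sign as $u\theta\gamma \in \Phi_J$, and $\theta$ permutes $\Phi_J^+$. So $\nu_0 = \ell(u)$.
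Counting all the positive roots which are $\leq 0$ at $y$ gives
\[ \ell(x) + \ell_J = e(F) + \nu_- + \nu_0 . \]
Eliminating $\nu_-$ and $\nu_0$ proves the formula. Since $\ell(u) \leq \ell_J$, it bounds $\ell(x)$ in terms of $e(F)$.
\end{proof}

We now come to the cancellation.

\begin{prop} \label{Cancellation}
Summing over all faces $F$ of $X$, we have
\[ \sum_F (-1)^{\codim F} z^{e(F)} = 1 \]
as formal power series in $z$.
\end{prop}

\begin{proof}
For a finite subset $A$ of $\Psi$, define
\begin{align*}
O_A &= \{ y \in X : \beta(y)>0 \text{ for all } \beta \in \Psi \setminus A \}, \\
P_A &= \{ y \in O_A : \beta(y) \leq 0 \text{ for all } \beta \in A \} .
\end{align*}
The set $\Psi \setminus A$ omits only finitely many positive roots, so $O_A \subseteq U$.
By Lemma~\ref{Star}, $O_A$ is open in $X$.

The sets $P_A$ partition $X \cap U$. Each is a union of faces of excess $|A|$, and this union is finite by Lemma~\ref{Excess}.
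So $P_A$ is semialgebraic, and its faces contribute $(-1)^{\dim X} \chi(P_A)\, z^{|A|}$ to our sum.

Choose $v \in D_{\emptyset}$ and set $y_0 = v + \sigma v \in X$. For every $\beta \in \Psi$, both $\beta$ and $\sigma\beta$ are positive roots, so
\begin{equation} \label{Positive}
\beta(y_0) = \beta(v) + (\sigma\beta)(v) > 0 .
\end{equation}
Thus $P_{\emptyset} = O_{\emptyset}$ is a nonempty open convex subset of $X$, and it contributes $1$.

Now let $A \neq \emptyset$. Then $y_0 \neq 0$ by~\eqref{Positive}. Consider a line $\{ y + \tau y_0 : \tau \in \RR \}$ in $X$.
The values of $\tau$ which give a point of $O_A$ form an open set, and by~\eqref{Positive} this set is closed under increasing $\tau$.
So it is empty or of the form $(a,\infty)$ with $a \geq -\infty$.
Again by~\eqref{Positive}, the finitely many inequalities indexed by $A$ amount to $\tau \leq b$ for some real number $b$.
Hence the line meets $P_A$ in the empty set or in an interval $(a,b]$.
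Projecting along $y_0$, we obtain $\chi(P_A)=0$.
\end{proof}

\begin{eg}
Take $W$ of type $A_2$ and $\theta=1$. A wall has three faces: two rays and the origin.
Give each face the weight $(-1)^{\codim F} q^{2\ell(x)+2\ell_J-\ell(u)}$.
For the wall of a simple root, the total weight is $q+q^5-q^5 = q$.
For the wall of the highest root, both rays are nearest to the fundamental chamber, and the total is $q^3+q^3-q^3=q^3$.
In each case we recover the length of the reflection.
\end{eg}

\section{Shards and join-irreducible elements} \label{ShardSection}

This section is only needed for Theorem~\ref{Growth}.
An element $x$ is \newword{join-irreducible} if it has exactly one descent $s$. We then call $-x\alpha_s$ the \newword{root of $x$}.

\begin{lemma} \label{Below}
If $\beta \in N(w)$, there is a join-irreducible $x \leq w$ with root $\beta$. Every join-irreducible with root $\beta$ has length at least $\dpt(\beta)+1$.
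\end{lemma}

\begin{proof}
Choose $x \leq w$ of least length with $\beta \in N(x)$.
For any descent $s$ of $x$ we have $\beta \notin N(xs)$, so $\beta = -x\alpha_s$. This determines $s$.
The second claim follows from $\beta = (xs)\alpha_s$.
\end{proof}

Fix $\beta \in \Phi^+$ and put $t = t_\beta$.
The hyperplanes $\gamma^{\perp} \cap \beta^{\perp}$, for $\gamma \in N(t) \setminus \{\beta\}$, divide $\beta^{\perp}$ into open convex regions, which we call \newword{shards}.
Dana, Speyer and Thomas~\cite[Section 2.3]{DST} show that this is the arrangement defining Reading's shards~\cite{Reading}, and that it has at most $\dpt(\beta)$ hyperplanes.
Indeed, $\gamma \mapsto -t\gamma$ pairs off the $2\dpt(\beta)$ roots of $N(t) \setminus \{\beta\}$, and paired roots give the same hyperplane.
An arrangement of $k$ hyperplanes in $\RR^{n-1}$ has at most $\sum_{i<n} \binom{k}{i} \leq (k+1)^{n-1}$ regions. So $\beta^{\perp}$ has at most $(\dpt(\beta)+1)^{n-1}$ shards.

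The correspondence between shards and join-irreducible elements is due to Reading in finite type~\cite{Reading}; see also~\cite[Section 8]{RS} for infinite groups. We prove the part we need.

\begin{prop} \label{FewIrreducibles}
At most $(\dpt(\beta)+1)^{n-1}$ join-irreducible elements have root $\beta$.
\end{prop}

Let $\Up(\beta)$ be the set of $x \in W$ such that $x\alpha_s = -\beta$ for some generator $s=s(x)$.
The \newword{panel} of $x$ is the facet $xD_{\{s(x)\}}$, an open subset of $\beta^{\perp}$.
A point of $U$ at which the only vanishing roots are $\pm\beta$ lies in the panel of exactly one $x \in \Up(\beta)$.

Suppose that $x \in \Up(\beta)$ has a descent $r \neq s(x)$. Put $K = \{r,s(x)\}$ and write $x = p\,w_K$ with $p \in W^K$.
Then $\beta = p\alpha_{s'}$ for some $s' \in K$, and $ps'$ is an element of $\Up(\beta)$ shorter than $x$.
We call $x \to ps'$ a \newword{move}.
The elements admitting no move are exactly the join-irreducibles with root $\beta$.

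\begin{lemma} \label{Coset}
Let $K \in \cS$ and $p \in W^K$, and suppose that $\beta = p\alpha_{s'}$ with $s' \in K$.
Then every $x \in pW_K \cap \Up(\beta)$ can be taken to $ps'$ by moves.
\end{lemma}

\begin{proof}
Write $x=pu$ and $s = s(x)$. Then $u\alpha_s = -\alpha_{s'}$, so $s \in K$.
Put $u' = s'u$, so that $u'\alpha_s = \alpha_{s'}$. If $u'=1$, we are done.

Otherwise, let $r \in K$ be a descent of $u'$. Then $r \neq s$, and the negative root $u'\alpha_r$ differs from $-\alpha_{s'} = -u'\alpha_s$.
So $u\alpha_r = s'u'\alpha_r$ is negative, and $r$ is a descent of $x$.
The move defined by $r$ stays in $pW_K$, and we finish by induction on length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{FewIrreducibles}]
Consider two moves from $x$, defined by descents $r_1$ and $r_2$. Put $K = \{s(x),r_1,r_2\}$ and write $x = p\,w_K$.
Then $\beta = p\alpha_{s'}$ for some $s' \in K$, so by Lemma~\ref{Coset} both results can be moved on to $ps'$.
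Moves are thus locally confluent, and they decrease length.
By Newman's lemma~\cite{Newman}, each class of the equivalence relation generated by moves contains exactly one element admitting no move.
It remains to show that elements whose panels lie in the same shard are equivalent.

Choose a point in each of two such panels. The segment joining them lies in $U$ and in the shard.
Finitely many roots have different signs on the two panels, and no other root except $\pm\beta$ vanishes anywhere on the segment.
After perturbing one endpoint within its panel, we may assume that the segment meets distinct hyperplanes $\gamma^{\perp} \cap \beta^{\perp}$ at distinct points.
Between these crossing points it stays in one panel.

The roots vanishing at a crossing point $z$ span a plane. So $z \in pD_K$ with $K \in \cS$, $|K|=2$ and $p \in W^K$, and $\beta = p\delta$ for some $\delta \in \Phi_K^+$.
If $\delta$ were not simple, $t_\delta$ would have an inversion $\gamma \in \Phi_K^+$ other than $\delta$.
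Then $p\gamma \in N(t) \setminus \{\beta\}$ would vanish at $z$, which is impossible inside a shard.
So $\delta$ is simple.
By Lemma~\ref{Star}, the panels just before and just after $z$ belong to elements of $pW_K$. These elements are equivalent by Lemma~\ref{Coset}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Twisted involutions}

\begin{thm} \label{InvolutionFormula}
For every invariant set $C$ of twisted involutions,
\[ \frac{C(q)}{W(q^2)} = \sum_{J \in \cS,\ \theta(J)=J} (-1)^{|J/\theta|}\, \frac{C_J(-q^{-1})}{W_J(q^{-2})} . \]
\end{thm}

\begin{proof}
Fix $w \in C$. Set $z=q^2$ in Proposition~\ref{Cancellation} and multiply by $q^{\ell(w)}$. By Lemmas~\ref{Faces} and~\ref{Excess},
\begin{equation} \label{OneElement}
q^{\ell(w)} = \sum_{(J,x,u)} (-1)^{|J/\theta|+\ell(u)}\, q^{2\ell(x)+2\ell_J-\ell(u)} .
\end{equation}
Here $J$ is spherical and $\theta$-stable, $x \in W^J$, $u \in W_J$, and $xu\theta(x)^{-1} = w$.

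Now sum~\eqref{OneElement} over $w \in C$. Since $C$ is invariant, the condition $xu\theta(x)^{-1} \in C$ says that $u \in C_J$, with no restriction on $x \in W^J$.
The exponent in~\eqref{OneElement} is at least $2\ell(x)$, so only finitely many triples contribute to each power of $q$, and we may regroup them:
\begin{align*}
C(q) &= \sum_J (-1)^{|J/\theta|}\, q^{2\ell_J} \Big( \sum_{x \in W^J} q^{2\ell(x)} \Big) \Big( \sum_{u \in C_J} (-q^{-1})^{\ell(u)} \Big) \\
&= \sum_J (-1)^{|J/\theta|}\, q^{2\ell_J}\, \frac{W(q^2)}{W_J(q^2)}\, C_J(-q^{-1}) .
\end{align*}
The theorem follows because $W_J(q^2) = q^{2\ell_J} W_J(q^{-2})$.
\end{proof}

\subsection{Roots}

\begin{thm} \label{RootFormula}
For every Coxeter system of finite rank,
\[ \Phi^+(q) = W(q) \sum_{J \in \cS} (-1)^{|J|-1}\, \frac{q^{\ell_J-1}\, \Phi_J^+(q^{-1})}{W_J(q)} . \]
\end{thm}

\begin{proof}
Apply Theorem~\ref{InvolutionFormula} with $\theta=1$ and $C=T$.
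The set $T_J$ consists of the reflections of $W_J$, and they have the same lengths in $W_J$ as in $W$.
So $T(q) = q\,\Phi^+(q^2)$ and $T_J(-q^{-1}) = -q^{-1}\Phi_J^+(q^{-2})$.
Divide by $q$, and then replace $q^2$ by $q$.
\end{proof}

Formula~\eqref{Explicit} follows, since substituting $q^{-1}$ in $[b]$ gives $q^{1-b}[b]$.

\begin{cor} \label{Reciprocity}
Suppose there is an integer $d$ such that
\begin{equation} \label{Eulerian}
\sum_{J \in \cS,\ J \supseteq K} (-1)^{|J|} = (-1)^d \qquad \text{for all } K \in \cS .
\end{equation}
Then $C(-q^{-1}) = C(q)$, as rational functions, for every conjugation invariant set $C$ of involutions. In particular, $\Phi^+(q^{-1}) = -q\,\Phi^+(q)$.
\end{cor}

Condition~\eqref{Eulerian} holds for the reflection group of a compact Coxeter polytope in Euclidean or hyperbolic $d$-space.
There the sets $J \in \cS$ index the faces of the polytope, with $|J|$ the codimension, and~\eqref{Eulerian} is Euler's relation for the face indexed by $K$.

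\begin{proof}
Put $Z_J(q) = C_J(q)/W_J(q^2)$. Applying Theorem~\ref{InvolutionFormula} first to $W$ and then to each $W_J$, we obtain
\[ Z_S(-q^{-1}) = \sum_{J \in \cS} (-1)^{|J|} Z_J(q) = \sum_{J \in \cS}\ \sum_{K \subseteq J} (-1)^{|J|+|K|} Z_K(-q^{-1}) = (-1)^d Z_S(q) . \]
The same computation for the set $\{1\}$ gives $W(q^{-2}) = (-1)^d W(q^2)$. Multiply the two identities. For the last claim, take $C=T$.
\end{proof}

\subsection{Growth}

\begin{thm} \label{Growth}
If $W$ is infinite, then $\Phi^+(q)$ and $W(q)$ have the same radius of convergence.
\end{thm}

\begin{proof}
Write $W(q) = \sum_k a_k q^k$, with $a_k=0$ for $k<0$. Let $\rho$ and $\rho'$ be the radii of convergence of $W(q)$ and $\Phi^+(q)$.
There are at most $n a_k$ roots of depth $k$, so $\rho \leq \rho'$. Also $\rho' \leq 1$, since $\Phi^+$ is infinite.

Let $0<r<\rho'$. By Lemma~\ref{Below} and Proposition~\ref{FewIrreducibles},
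\[ M := \sum_{x \text{ join-irreducible}} r^{\ell(x)} \ \leq\ \sum_{\beta \in \Phi^+} (\dpt(\beta)+1)^{n-1}\, r^{\dpt(\beta)+1} \ <\ \infty . \]
There are $k a_k$ pairs $(w,\beta)$ with $\ell(w)=k$ and $\beta \in N(w)$.
For each of them, choose a join-irreducible $x \leq w$ with root $\beta$.
The pair $(x,x^{-1}w)$ determines $(w,\beta)$, so $k a_k \leq \sum_x a_{k-\ell(x)}$. Hence, for $k \geq 1$,
\[ a_k r^k \leq \frac{M}{k}\, \max_{i<k} a_i r^i . \]
Once $k \geq M$, the terms $a_k r^k$ never exceed their previous maximum, so they are bounded. Therefore $r \leq \rho$, and $\rho' \leq \rho$.
\end{proof}

\section{Explicit families}

\subsection{Two-dimensional groups}
Suppose that no three generators form a spherical set.
This covers all infinite groups of rank three, and all groups in which no two generators commute.
Let $m_{st}$ be the order of $st$.

\begin{cor}
Under this hypothesis,
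\[ \Phi^+(q) = \frac{\displaystyle n - \sum \frac{q^{\lfloor m/2 \rfloor} + q^{\lceil m/2 \rceil} - 2q^m}{1-q^m}}{\displaystyle 1-(n-1)q + \sum \frac{q^m}{[m]}} , \]
where both sums run over the two-element sets $\{s,t\} \subseteq S$ with $m = m_{st} < \infty$.
\end{cor}

\begin{proof}
Multiply the numerator and denominator of~\eqref{Explicit} by $1+q$, and note that $q^b[a] + q^a[b] = (q^a+q^b-2q^{a+b})/(1-q)$.
\end{proof}

\begin{eg}
Type $\widetilde{A}_2$ gives $3/(1-q)$. The $(2,3,7)$ triangle group gives
\begin{align*}
\Phi^+(q) &= \frac{3+6q+7q^2+5q^3+2q^4-2q^5-5q^6-7q^7-6q^8-3q^9}{1+q-q^3-q^4-q^5-q^6-q^7+q^9+q^{10}} \\
&= 3+3q+4q^2+4q^3+4q^4+4q^5+5q^6+6q^7+7q^8+\cdots .
\end{align*}
The denominator is Lehmer's polynomial. The numerator is antipalindromic, as Corollary~\ref{Reciprocity} requires.
\end{eg}

\subsection{Right-angled groups}
Here the answer is a logarithmic derivative, as in Viennot's enumeration of pyramids of pieces~\cite{Viennot}.

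\begin{cor} \label{RightAngled}
If $m_{st} \in \{2,\infty\}$ for all $s \neq t$, then $\Phi^+(q) = (1+q)\, W'(q)/W(q)$.
\end{cor}

\begin{proof}
Put $f(z) = \sum_{J \in \cS} z^{|J|}$ and $z = -q/(1+q)$.
All the $d_i(J)$ equal $2$ and all the $b_i(J)$ equal $1$.
So $W(q) = 1/f(z)$, and~\eqref{Explicit} reads $(1+q)\Phi^+(q) = f'(z)/f(z)$.
Now use $dz/dq = -(1+q)^{-2}$.
\end{proof}

\begin{eg}
For the right-angled dodecahedron, $f(z) = 1+12z+30z^2+20z^3$, and
\[ \Phi^+(q) = \frac{12\,(1-3q+q^2)}{(1-q)(1-8q+q^2)} . \]
\end{eg}

\section{Counterexamples}

We record two natural extensions of our results which are false.

\subsection{The growth series does not determine the root series}
Corollary~\ref{RightAngled} suggests looking for a formula for $\Phi^+(q)$ in terms of $W(q)$ alone.
However, the groups of types $A_3 \times A_1$ and $A_2 \times B_2$ both have growth series $[2]^2[3][4]$, while their root series are $4+2q+q^2$ and $4+3q$.

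To get irreducible indefinite examples, take the free product of each with a group of order two.
This adds one new spherical set, a singleton. By~\eqref{SteinbergFormula} and Theorem~\ref{RootFormula}, it subtracts $q/(1+q)$ from $1/W(q)$ and adds $1/(1+q)$ to $\Phi^+(q)/W(q)$.
So the two new groups still have equal growth series and different root series.

\subsection{Elements of higher order}
Theorem~\ref{InvolutionFormula} does not hold for all conjugacy classes of finite order.
Take $\theta=1$, and let $C$ be the class of elements of order three in type $A_2$. Then $C(q) = 2q^2$, and $C_J$ is empty for $J \neq S$.
The formula would give $C(q) = q^6\, C(-q^{-1}) = 2q^4$.
The step that fails is Lemma~\ref{Excess}, since $\beta \mapsto -\sigma\beta$ no longer preserves the inversion set.

\appendix

\section{Proof of Proposition~\ref{FiniteTable}} \label{FiniteAppendix}

The series $\Phi^+(q)$ is additive over components, so let $W$ be finite and irreducible.
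In type $I_2(m)$ there are two reflections of each odd length less than $m$, and one more of length $m$ if $m$ is odd. This gives the last line of the table.

Next suppose that $W$ is a Weyl group. Depth depends only on the length of the reflection, so we may use either crystallographic root system of $W$.
Let $\beta$ be a short positive root, where all roots count as short in the simply laced case.
For simple roots $\alpha_s \neq \beta$ we have $\langle \beta, \alpha_s^{\vee} \rangle \in \{0,\pm 1\}$, and the value $1$ occurs unless $\beta$ is simple.
So $\dpt(\beta)$ is the height of $\beta$ minus one. Long roots are handled as the short roots of the dual system.

In types $ADE$, the number of roots of height $k$ is the number of exponents $d_i-1$ which are at least $k$~\cite{Kostant}, as claimed.
The short positive roots of $B_r$ have heights $1,\ldots,r$ and contribute $[r]$.
In $C_r$, the roots $e_i \pm e_j$ with $i$ fixed and $j>i$ have heights $1,\ldots,2(r-i)$ and contribute $[2(r-i)]$.
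The short positive roots of $F_4$ have heights $1,1,2,2,3,3,4,4,5,6,7,8$ and contribute $[4]+[8]$. The long roots contribute the same by self-duality.

For types $H_3$ and $H_4$ we use Theorem~\ref{RootFormula}, whose proof did not involve the table.
Replacing $q$ by $q^{-1}$ there gives, for finite $W$,
\[ W(q) \sum_{J \subseteq S} (-1)^{|J|-1}\, \frac{\Phi_J^+(q)}{W_J(q)} = q^{\ell_S-1}\, \Phi^+(q^{-1}) . \]
Since $2\dpt(\beta)+1 \leq \ell_S$, the right side is divisible by $q^7$ in type $H_3$ and by $q^{30}$ in type $H_4$.
In type $H_3$ we obtain, modulo $q^7$,
\[ \Phi^+(q) \equiv [6][10] \left( \frac{2+2q+q^2}{[5]} + \frac{2+q}{[3]} + \frac{2}{[2]} - 3 \right) \equiv [3]+[5]+[7] . \]
This accounts for all $15$ positive roots.
In type $H_4$ we obtain $\Phi^+(q) \equiv [12][20][30]\, G$ modulo $q^{30}$, where
\begin{multline*}
G = \frac{[3]+[5]+[7]}{[6][10]} + \frac{3+2q+q^2}{[3][4]} + \frac{3+2q+q^2}{[2][5]} + \frac{3+q}{[2][3]} \\
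- \frac{2+2q+q^2}{[5]} - \frac{2(2+q)}{[3]} - \frac{6}{[2]} + 4 .
\end{multline*}
Expanding gives
\[ G \equiv (1-q)^2\, (4 - q^7 + 4q^{12} - q^{13} - q^{17} - q^{19} + 4q^{20}) \pmod{q^{23}} . \]
Hence $\Phi^+(q) \equiv [7]+[13]+[17]+[23]$ modulo $q^{23}$, which accounts for all $60$ positive roots. \qed

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{BHS} R.~Biagioli, C.~Hohlweg and E.~Sasso, \emph{On generating functions and automata associated to reflections in Coxeter systems}, arXiv:2602.16361.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BH} B.~Brink and R.~B.~Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993).

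\bibitem{CD} R.~Charney and M.~Davis, \emph{Reciprocity of growth functions of Coxeter groups}, Geom. Dedicata \textbf{39} (1991).

\bibitem{DST} W.~Dana, D.~E.~Speyer and H.~Thomas, \emph{Shard modules}, arXiv preprint, 2023.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Kostant} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959).

\bibitem{Lusztig} G.~Lusztig, \emph{A bar operator for involutions in a Coxeter group}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012).

\bibitem{deMan} R.~de Man, \emph{The generating function for the number of roots of a Coxeter group}, J. Symbolic Comput. \textbf{27} (1999).

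\bibitem{MW} E.~Marberg and G.~White, \emph{Variations of the Poincar\'e series for affine Weyl groups and $q$-analogues of Chebyshev polynomials}, Adv. in Appl. Math. \textbf{82} (2017).

\bibitem{Newman} M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942).

\bibitem{Reading} N.~Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. \textbf{33} (2011).

\bibitem{RS} N.~Reading and D.~E.~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{Serre} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Studies 70, Princeton University Press, 1971.

\bibitem{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Stembridge} J.~R.~Stembridge, \emph{Quasi-minuscule quotients and reduced words for reflections}, J. Algebraic Combin. \textbf{13} (2001).

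\bibitem{Viennot} G.~X.~Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, in Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986.

\end{thebibliography}

\end{document}
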